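# First passage time law for processes with stationary increments: Existence and computation of a density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a continuous Gaussian process with stationary increments and positive variance. We prove that its first passage time through any absolutely continuous boundary has a (possibly defective) density. No regularity of the covariance is needed, and any independent càdlàg process with stationary increments may be added to $X$. When $X$ is stationary or starts from $0$, its spectrum is not discrete and the boundary is $C^1$, the density is continuous, positive and given by a formula of Durbin's type. We also give a criterion for nonstationary Gaussian processes, and we treat all self-similar processes with stationary increments of index $H\neq1$.

**Keywords:** Durbin's formula; first passage time law; Gaussian process; moving boundary; self-similar process; stationary increments

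## 1. Introduction

This paper shows that the first passage time of a Gaussian process with stationary increments through a moving boundary has a density, even if the process is neither Markovian nor differentiable.

For Brownian motion, Strassen [18] obtained a continuous density for $C^1$ boundaries. Lee [12] reaches Hölder boundaries of order larger than $1/2$, and the critical order is studied through the heat equation in [8, 13]. Diffusions with Lipschitz boundaries are treated by Downes and Borovkov [6].

Without the Markov property, two classes of Gaussian processes are well understood. Durbin [7] expresses the density as the density of $X_t$ at the boundary times a limit of conditional expectations. He assumes a differentiable covariance and increments over a time $r$ with variance of order $r$. For differentiable paths, Rychlik [16] obtains a similar formula by counting upcrossings; see also [2]. These classes exclude fractional Brownian motion of index $H\ne1/2$, as well as the stationary processes with covariance $\exp(-|t|^{\alpha})$, $\alpha\in(0,2)\setminus\{1\}$.

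Outside these classes, constant levels can sometimes be handled by symmetry. For a stationary process, the probability of staying below a level up to time $t$ is convex in $t$. For fractional Brownian motion, scaling reduces the question to the law of the supremum [11, 19]. Both arguments extend to boundaries that differ from a constant by a Cameron–Martin function. The Cameron–Martin space can, however, be very small: it may contain only analytic functions. Other work concerns Laplace transforms [5] or tails [10, 14], including the recent sharp asymptotics of [15, 21].

Our aim is to settle the existence problem for every covariance with stationary increments and every absolutely continuous boundary, and to prove a form of Durbin's formula which does not depend on the roughness of the paths. To our knowledge, neither result was known. We also obtain a density for all self-similar processes with stationary increments of index $H\neq1$, such as the Rosenblatt and Hermite processes.

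Some of our tools have earlier sources. Conditioning on the jumps and letting the Gaussian part produce the density is used by Coutin and Dorobantu [3] for a drifted Brownian motion plus a compound Poisson process. We condition on all but one Gaussian coordinate, as in the stratification method [4]. The link between records and expected maxima under stationary increments is used in [1, 14]. The monotonicity in Lemma 1 is a known property of the reflection map [9].

Section 2 states the results. We prove existence in Section 2.1, compute the density in Section 2.2 and treat self-similar processes in Section 2.3. Auxiliary results are proved in the Appendix.

## 2. Law of the first passage time

Let $(X_t,\ t\ge0)$ be a centered Gaussian process with continuous paths and $\operatorname{Var}X_t>0$ for all $t>0$. Let $p_t$ be the density of $X_t$. For a continuous boundary $g:[0,\infty)\to\mathbb R$ and a càdlàg process $U$, set
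$$\tau_g(U)=\inf\{t\ge0: U_t>g(t)\}.$$
We say that $\tau_g(U)$ *has a density* if the restriction of its law to $(0,\infty)$ is absolutely continuous. A function is called absolutely continuous if it is so on every compact subinterval of $(0,\infty)$.

A process $U$ has *stationary increments* if the law of $(U_{s+t}-U_s,\ t\ge0)$ does not depend on $s\geq0$. This includes stationary processes. If $X$ has stationary increments, then
$$\sigma^2(r):=\mathbb E(X_{t+|r|}-X_t)^2=a_0r^2+\int|e^{i\omega r}-1|^2\,\nu(d\omega),$$
where $a_0\ge0$ and the spectral measure $\nu$ is a symmetric measure on $\mathbb R\setminus\{0\}$ that integrates $1\wedge\omega^2$.

**Theorem 2.1.** *Suppose that $X$ has stationary increments.*

(i) *Let $J$ be a càdlàg process with stationary increments, independent of $X$ (possibly $J=0$). For every absolutely continuous $g$, the time $\tau_g(X+J)$ has a density.*

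(ii) *Suppose that $g$ is $C^1$ on $[0,\infty)$, that the support of $\nu$ has an accumulation point in $\mathbb R$, and that either $X$ is stationary or $X_0=0<g(0)$. Then $\tau_g(X)$ has a continuous and strictly positive density $f$ on $(0,\infty)$. Moreover, $f=\lim_{\delta\downarrow0}f_\delta$ locally uniformly, where*
$$f_\delta(t)=\frac{p_t(g(t))}{\delta}\,\mathbb E\Big[\Big(\min_{1\le j\le t/\delta}\big(g(t-j\delta)-X_{t-j\delta}\big)\Big)^+\ \Big|\ X_t=g(t)\Big].\tag{1}$$

The conditional expectation in (1) is defined by Gaussian regression. The spectral condition holds whenever $\nu$ is not purely atomic.

For processes without stationary increments, we use the following condition.

**(D)** For each $t_0>0$, the Gaussian space of $X$ contains a variable $\xi$ such that $h(t)=\mathbb E(\xi X_t)$ is absolutely continuous near $t_0$ and $h(t_0)\ne0$.

It holds, for instance, if the covariance is absolutely continuous in each variable.

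**Theorem 2.2.** *Under* (D), *the time $\tau_g(X)$ has a density for every absolutely continuous $g$ if and only if, for every $a>0$, the function $t\mapsto\mathbb E\max_{[a,t]}X$ is locally absolutely continuous on $[a,\infty)$.*

**Theorem 2.3.** *Let $U$ be a càdlàg process with stationary increments which is self-similar of index $H>0$, $H\neq1$. Then the law of $\sup_{[0,1]}U$ is absolutely continuous on $(0,\infty)$, and $\tau_x(U)$ has a density for every constant level $x>0$.*

**Remark 2.4.** For Brownian motion, $g\equiv x$ and $t=n\delta$, the cycle lemma shows that the expectation in (1) is $x/n$. We recover the classical density $xp_t(x)/t$. For $C^1$ paths and in the absence of tangencies, the positive part in (1) divided by $\delta$ tends to $(X_t'-g'(t))^+\mathbf 1_{\{X<g\text{ on }[0,t)\}}$, as in [16].

**Remark 2.5.** Simple examples show the role of the assumptions. Let $\xi$ be standard normal, with distribution function $\Phi$.

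- If $X\equiv\xi$ and $g$ is nonincreasing, then $\mathbb P(\tau_g\le t)=1-\Phi(g(t))$. A density exists only if $g$ is absolutely continuous.
- If $X_t=t\xi$ and $g(0)>0$, then $\mathbb P(\tau_g\le t)=1-\Phi(\min_{0<s\le t}g(s)/s)$. The density can jump for smooth $g$, so (ii) needs a spectral condition.
- The process $U_t=t$ shows that $H=1$ must be excluded in Theorem 2.3.

### 2.1. Existence of the density

For a càdlàg function $z$ and $a>0$, let $m_a^z$ be the Stieltjes measure on $(a,\infty)$ of $t\mapsto\sup_{[a,t]}z$. Thus
$$m_a^z(s,t]=\sup_{u\in(s,t]}\ \inf_{v\in[a,s]}\big(z(u)-z(v)\big)^+,\qquad a\le s<t.\tag{2}$$
If $a<a'$, then (2) gives $m_a^z\le m_{a'}^z$ on $(a',\infty)$.

We say that $z$ *ignores* a Borel set $A$ if $m_a^z(A)=0$ for all $a>0$. By the last inequality, it suffices to check rational $a$. Lemma 1 in the Appendix shows that, for a Lebesgue null set $A$, this property is preserved when an absolutely continuous function is added to $z$.

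Fix a Borel null set $A\subset(0,\infty)$ and put $U=X+J$.

*Step* 1: We prove that $U$ almost surely ignores $A$.

By Fubini's theorem, $\int_0^1m_a^U(A+s)\,ds=0$ for every path and every $a$. Hence there is a deterministic $s\in[0,1]$ such that $U$ almost surely ignores $A+s$. Then $U_{s+\cdot}-U_s$ almost surely ignores $A$. This process has the law of $U-U_0$, and the claim follows.

*Step* 2: We prove that $X$ satisfies (D).

Let $\chi\in C_c^\infty(0,\infty)$ have integral zero, and set $\xi=\int\chi(u)X_u\,du$. Then
$$h(t)=\mathbb E(\xi X_t)=\text{const}-\frac12\int\chi(u)\sigma^2(t-u)\,du,$$
which is smooth. If $h(t_0)\neq0$ for some $\chi$, we are done. Otherwise, $u\mapsto\mathbb E(X_uX_{t_0})$ is constant on $(0,\infty)$, equal to $\operatorname{Var}X_{t_0}>0$. In this case we take $\xi=X_{t_0}$.

*Step* 3: We prove that $\mathbb P(\tau_g(U)\in A)=0$ whenever (D) holds and $U$ almost surely ignores $A$.

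By (D), $(0,\infty)$ is covered by the interiors of countably many intervals $[a,b]$, $a>0$, of the following kind. There is a standard normal $\xi$ in the Gaussian space of $X$ such that $h(t)=\mathbb E(\xi X_t)$ is absolutely continuous on $[a,b]$, and $h\ge c>0$ there. Fix such an interval and write
$$U-g=Y+\xi h.$$
The process $Y$ is independent of $\xi$. Set
$$T(x)=\inf\{t\ge a:Y_t+xh(t)>0\},\qquad \bar h(t)=\int_a^t|h'(s)|\,ds.$$

Let $K\in\mathbb N$ and $a\le s<t\le b$. Suppose that $-K\le x<x'\le K$ and that both $T(x)$ and $T(x')$ belong to $(s,t]$. At $u=T(x)$, right continuity gives $(Y+xh)(u)\ge0$. Also $(Y+x'h)(v)\le0$ for all $v\in[a,s]$. For these $v$,
$$c(x'-x)\le(Y+x'h)(u)-(Y+x'h)(v)\le(Y+K\bar h)(u)-(Y+K\bar h)(v).$$
By (2), the set $\{x\in[-K,K]:T(x)\in(s,t]\}$ therefore has diameter at most $c^{-1}m_a^{Y+K\bar h}(s,t]$. An inequality between finite measures on all half-open intervals extends to Borel sets, so
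$$\operatorname{Leb}\{x\in[-K,K]:T(x)\in A\cap(a,b]\}\le c^{-1}m_a^{Y+K\bar h}(A\cap(a,b]).$$

On $[a,b]$, the function $Y+K\bar h$ differs from $U$ by an absolutely continuous function. By Lemma 1, the right-hand side vanishes almost surely, for every $K$. Conditioning on $Y$ gives $\mathbb P(T(\xi)\in A\cap(a,b])=0$. Since $\tau_g(U)=T(\xi)$ on $\{\tau_g(U)>a\}$, Step 3 follows. This proves Theorem 2.1(i).

*Proof of Theorem* 2.2. The Stieltjes measure of $t\mapsto\mathbb E\max_{[a,t]}X$ is $\mathbb E\,m_a^X$. If these measures are absolutely continuous, then $X$ almost surely ignores any given null set, and Step 3 applies with $J=0$.

Conversely, suppose that $\mathbb E\,m_a^X(A)>0$ for a null set $A\subset(a,\infty)$. With $T_y=\inf\{t\ge a:X_t>y\}$, we have $m_a^X(A)=\int\mathbf 1_{\{T_y\in A\}}dy$. Hence, for some $y$, the event $\{T_y\in A,\ X_a<y\}$ has positive probability. Put $g_n(t)=y+n(a-t)^+$. On this event, continuity gives $\tau_{g_n}(X)=T_y$ for all large $n$. Thus some $\tau_{g_n}(X)$ has no density. $\square$

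### 2.2. Computation of the density

We now prove Theorem 2.1(ii). Besides $f_\delta$, we consider
$$q_\delta(t)=\delta^{-1}\,\mathbb P\big(X_t>g(t),\ X_{t-j\delta}\le g(t-j\delta)\text{ for }1\le j\le t/\delta\big).$$
Fix $t_0>0$, and set $T=2t_0$ and $\rho=t_0/2$. The main point is to show that
$$\lim_{(t,\delta)\to(t_0,0)}\big(|f_\delta(t)-f_\delta(t_0)|+|q_\delta(t)-f_\delta(t_0)|\big)=0.\tag{3}$$

*Step* 1: We reverse time and remove the conditioning.

Let $\kappa=0$ if $X$ is stationary, and $\kappa=1$ if $X_0=0$. Let $(W(r),\ r\in\mathbb R)$ be the continuous two-sided version of $X$. It is stationary if $\kappa=0$. It has stationary increments and $W(0)=0$ if $\kappa=1$. Write $\|W\|=\max_{[-1,T+1]}|W|$, and set
$$V(r)=W(0)-W(r),\qquad N_t=W(0)-\kappa W(t).$$
Comparing covariances, $(X_{t-r})_{0\le r\le t}$ has the law of $(N_t-V(r))_{0\le r\le t}$.

Extend $g$ to a $C^1$ function on $\mathbb R$. Define $\iota(r)=r$ and
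$$\psi_t(r)=g(t-r)-g(t),\qquad \Delta^t_\delta(v)=\delta^{-1}\Big(\min_{1\le j\le t/\delta}v(j\delta)\Big)^+.$$
The functional $\Delta_\delta^t(v)$ is nondecreasing in $v$ and nonincreasing in $t$. We have
$$f_\delta(t)=p_t(g(t))\,\mathbb E\big[\Delta_\delta^t(V+\psi_t)\mid N_t=g(t)\big],$$
$$q_\delta(t)=\delta^{-1}\,\mathbb P\big(0<N_t-g(t)\le\delta\Delta_\delta^t(V+\psi_t)\big).$$

Lemma 2 provides two continuous linear functionals $\xi,\eta$ of $W|_{[-1,T+1]}$ with the following properties.

- The variable $\xi$ is standard normal, and $n_t=\mathbb E(\xi N_t)$ is continuous with $n_{t_0}>0$.
- The variable $\eta$ is independent of $N_{t_0}$.
- The functions $h(r)=\mathbb E(\xi V(r))$ and $k(r)=\mathbb E(\eta V(r))$ are $C^1$ and vanish at $0$.
- On $[0,t_0]$,
$$k(r)\ge r\quad\text{if }\kappa=0,\qquad k(r)\ge r(t_0-r)\quad\text{if }\kappa=1.\tag{4}$$

From now on, $t$ lies in a compact neighborhood of $t_0$, contained in $(\rho,T)$, on which $n_t>0$. With $\varphi$ the standard normal density, put
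$$\zeta_t=\frac{N_t-g(t)}{n_t},\qquad v_t=V+\psi_t-\zeta_th,\qquad \pi_t(y)=\frac1{n_t}\varphi\Big(\xi-\zeta_t+\frac y{n_t}\Big).$$

Let $Z$ be a finite vector of variables in the Gaussian space of $W$. The pair $(Z-\xi\,\mathbb E(\xi Z),\ \xi-\zeta_t)$ is independent of $\xi$. We condition on this pair, integrate over the value $x$ of $\xi$, and substitute $x=\xi-\zeta_t+y/n_t$. For Borel $\Theta\ge0$, this gives
$$\mathbb E\,\Theta(N_t-g(t),Z)=\int_{\mathbb R}\mathbb E\Big[\pi_t(y)\,\Theta\big(y,\ Z-(\zeta_t-y/n_t)\mathbb E(\xi Z)\big)\Big]dy.\tag{5}$$
It follows that, for continuous $\Theta$ of at most exponential growth,
$$p_t(g(t))\,\mathbb E[\Theta(Z)\mid N_t=g(t)]=\mathbb E\big[\pi_t(0)\,\Theta(Z-\zeta_t\mathbb E(\xi Z))\big].\tag{6}$$
Indeed, (5) gives the corresponding identity at $g(t)+y$ for almost every $y$, and both sides are continuous in $y$.

Applying (6) and (5), we obtain
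$$f_\delta(t)=\mathbb E\big[\pi_t(0)\Delta_\delta^t(v_t)\big],\qquad q_\delta(t)=\mathbb E\Big[\frac1\delta\int_0^\infty\pi_t(y)\mathbf 1_{\{y\le\delta\Delta^t_\delta(v_t+yh/n_t)\}}\,dy\Big].\tag{7}$$
We take $\delta\le\rho/2$ so small that $|h(\delta)|\le n_t/2$ for all $t$ under consideration. The term $j=1$ of the minimum then shows that only
$$0<y\le2v_t(\delta)\tag{8}$$
contributes to the last integral.

*Step* 2: We study a perturbation in the direction $k$.

Write $u=v_{t_0}$, $\pi=\pi_{t_0}(0)$ and
$$G_\delta(a)=\mathbb E\big[\pi\,\Delta_\delta^{t_0}(u+ak)\big],\qquad a\in\mathbb R.$$
Thus $G_\delta(0)=f_\delta(t_0)$. Given $N_{t_0}$, the variable $\eta$ is still centered, with the same variance and with covariance $k$ with $V$. We apply the Cameron–Martin formula to this conditional law, and use (6) on both sides. With $\tilde\eta=\eta-\zeta_{t_0}\mathbb E(\xi\eta)$, we get
$$G_\delta(a)=\mathbb E\big[\pi\,e^{a\tilde\eta-a^2\mathbb E\eta^2/2}\,\Delta_\delta^{t_0}(u)\big].\tag{9}$$

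The quantities $|\zeta_t|$, $|\tilde\eta|$ and $|v_t(\delta)|$ are at most $C(1+\|W\|)$. The functions $|h|$, $|k|$ and $|\psi_t|$ are at most $C\iota$ on $[0,T]$. Consequently, there is a constant $\lambda\ge1$ such that both random variables inside the expectations in (7), as well as $\Delta_\delta^{t_0}(u+ak)$ for $|a|\le1$, are at most
$$C\,\Delta_\delta^{\rho}\big(V+\lambda(1+\|W\|)\iota\big).\tag{10}$$

By Proposition 1 in the Appendix, for every $\lambda\ge1$ the measures on $C[-1,T+1]$ defined by
$$Q_\delta(B)=\mathbb E\Big[\mathbf 1_{\{W\in B\}}\,e^{\lambda\|W\|}\,\Delta_\delta^{\rho}\big(V+\lambda(1+\|W\|)\iota\big)\Big],\qquad 0<\delta\le\rho/2,\tag{11}$$
have bounded masses and are tight. Enlarging $\lambda$ if necessary and using $|e^x-1|\le|x|e^{|x|}$ in (9), we obtain
$$|G_\delta(a)-G_\delta(0)|\le C|a|,\qquad |a|\le1,\tag{12}$$
where $C$ does not depend on $\delta$.

*Step* 3: We prove (3).

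Let $\varepsilon\in(0,1)$. Choose a compact set $\mathcal K$ with $Q_\delta(\mathcal K^c)\le\varepsilon$ for all $\delta$. As $W$ ranges over $\mathcal K$, the functions $u$ are equicontinuous and vanish at $0$. If $\kappa=1$, then $V(t_0)=N_{t_0}$, so that $h(t_0)=n_{t_0}$, $k(t_0)=0$ and $u(t_0)=g(0)>0$.

As $(t,y)\to(t_0,0)$, uniformly in $W\in\mathcal K$,
$$\pi_t(y)\to\pi,\qquad \sup_{0<r\le T}\frac{|v_t(r)+yh(r)/n_t-u(r)|}{r}\to0.$$
The second limit uses the local uniform continuity of $g'$. Hence, by Lemma 3, if $|t-t_0|$, $y$ and $\delta$ are small enough, then on $\{W\in\mathcal K\}$ we have $|\pi_t(y)-\pi|\le\varepsilon$ and
$$\Delta_\delta^{t_0}(u-\varepsilon k)\le\Delta_\delta^t(v_t+yh/n_t)\le\Delta_\delta^{t_0}(u+\varepsilon k).$$

The values of $y$ in (8), and those in $(0,\delta\Delta_\delta^{t_0}(u-\varepsilon k)]$, tend to $0$ with $\delta$, uniformly on $\mathcal K$. Therefore, for $|t-t_0|$ and $\delta$ small, both random variables in (7) lie between
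$$(\pi-\varepsilon)\Delta_\delta^{t_0}(u-\varepsilon k)\quad\text{and}\quad(\pi+\varepsilon)\Delta_\delta^{t_0}(u+\varepsilon k)$$
on $\{W\in\mathcal K\}$. On the complement, we use the bound (10). It follows that $f_\delta(t)$ and $q_\delta(t)$ both belong to
$$[\,G_\delta(-\varepsilon)-C\varepsilon,\ G_\delta(\varepsilon)+C\varepsilon\,],$$
with $C$ independent of $\varepsilon$. Together with (12), this proves (3).

*Step* 4: We identify the limit.

Write $\tau=\tau_g(X)$. For $s\in[0,\delta)$, let $\tau_{\delta,s}$ be the first point of $\{s,s+\delta,s+2\delta,\dots\}$ at which $X>g$. The set $\{X>g\}$ is open in $[0,\infty)$. Hence $\tau_{\delta,s}\to\tau$ uniformly in $s$ when $\tau<\infty$, while $\tau_{\delta,s}=\infty$ when $\tau=\infty$. For $\chi\in C_c(0,\infty)$ and small $\delta$, with $\chi(\infty)=0$, we deduce that
$$\int\chi(t)q_\delta(t)\,dt=\frac1\delta\int_0^\delta\mathbb E\,\chi(\tau_{\delta,s})\,ds\ \longrightarrow\ \mathbb E\,\chi(\tau).\tag{13}$$

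Given $\varepsilon>0$, choose $\chi\ge0$ with integral $1$ and support close enough to $t_0$. By (3), $|f_\delta(t_0)-\int\chi q_\delta|\le\varepsilon$ for all small $\delta$. By (13), $f_\delta(t_0)$ therefore has a finite limit $f(t_0)$.

Since $t_0$ is arbitrary, (3) now shows that $f$ is continuous, and that $f_\delta$ and $q_\delta$ converge to $f$ locally uniformly. By (13), $f$ is the density of $\tau$.

*Step* 5: We prove that $f(t_0)>0$.

Let $S_j=W(-j\delta)-W(0)+j\delta$, $j\geq0$. By stationarity of the increments,
$$\mu_n:=\mathbb E\Big(\max_{j\le n}S_j-\max_{j<n}S_j\Big)=\mathbb E\Big(\min_{1\le j\le n}\big(V(j\delta)+j\delta\big)\Big)^+.$$
This sequence is nonincreasing, and $\mu_1+\dots+\mu_n\ge\mathbb ES_n=n\delta$ for every $n$. Thus every $\mu_n$ is at least $\delta$, and $\mathbb E\,\Delta_\delta^{t_0}(V+\iota)\ge1$. By tightness of (11), there is a compact set $\mathcal K$ such that, for all small $\delta$,
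$$\mathbb E\big[\Delta_\delta^{t_0}(V+\iota)\mathbf 1_{\{W\in\mathcal K\}}\big]\ge1/2.$$

On $\{W\in\mathcal K\}$, we have $\pi\ge c>0$ and $|u-V|\le C\iota$. We claim that, for some constant $M$ and all small $\delta$,
$$\Delta_\delta^{t_0}(u+Mk)\ge\Delta_\delta^{t_0}(V+\iota)\quad\text{on }\{W\in\mathcal K\}.$$
If $\kappa=0$, this follows from (4). If $\kappa=1$, choose $\theta\in(0,t_0)$ with $u\ge g(0)/2$ on $[t_0-\theta,t_0]$. On this interval, $u+Mk\ge V(\delta)+\delta$ for small $\delta$. On $[0,t_0-\theta]$, (4) gives $u+Mk\ge V+\iota$ for large $M$. The claim follows.

Hence $G_\delta(M)\ge c/2$. By (9), the Cauchy–Schwarz inequality and Proposition 1 with a larger $\lambda$,
$$c^2/4\le G_\delta(0)\ \mathbb E\big[\pi e^{2M\tilde\eta}\Delta_\delta^{t_0}(u)\big]\le C_Mf_\delta(t_0).$$
Letting $\delta\to0$ gives $f(t_0)>0$. This ends the proof of Theorem 2.1. $\square$

### 2.3. Existence of the density in the self-similar case

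We prove Theorem 2.3. Let $M_t=\sup_{[0,t]}U$ and
$$D_t=\limsup_{\varepsilon\downarrow0}\ \varepsilon^{-1}\sup_{0\le r\le\varepsilon}(U_{t+r}-U_t).$$
We start with a scaling argument of the kind used by Vervaat [20]. The variable $D_t$ has the law of $D_0$, which is also the law of $c^{H-1}D_0$ for every $c>0$. Since $H\ne1$, we have $D_t\in\{0,\infty\}$ almost surely.

Thus, almost surely, for almost every $t$, we have $D_t\in\{0,\infty\}$ and the monotone function $M$ has a finite derivative at $t$. Consider such a $t$. If $U_t<M_t$, right continuity gives $M_t'=0$. If $U_t=M_t$, then $M'_t=D_t$, and again $M'_t=0$. Consequently, $R_t=t^{-H}M_t$ satisfies
$$R_t'=-HR_t/t\quad\text{for almost every }t.$$

We recall the following fact from [17]: if a function is differentiable at every point of a set $E$ and maps $E$ to a null set, then its derivative vanishes almost everywhere on $E$. Let $A\subset(0,\infty)$ be a Borel null set. Since $R'\ne0$ almost everywhere on $\{t:R_t\in A\}$, this set is almost surely null. Every $R_t$ has the law of $M_1$, so $\mathbb P(M_1\in A)=0$ by Fubini's theorem.

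Finally,
$$\mathbb P(\tau_x<t)\le\mathbb P(M_1>xt^{-H})\le\mathbb P(\tau_x\le t),$$
and the middle term is continuous in $t$. Hence $\tau_x$ has the law of $(x/M_1)^{1/H}$, with $x/0=\infty$. This law is absolutely continuous on $(0,\infty)$. $\square$

## Appendix

**Lemma 1.** *If a càdlàg function $z$ ignores a Borel null set $A$, and $\psi$ is absolutely continuous, then $z+\psi$ ignores $A$.*

*Proof.* By (2), adding a nondecreasing function to a path can only increase $m_a$. We may thus replace $\psi$ by a primitive of $|\psi'|$, and suppose that $\psi$ is nondecreasing.

For $0<s<t$, the measure $m_s^{z+\psi}-m_s^z$ is then nonnegative. Its mass on $(s,t]$ is
$$\sup_{[s,t]}(z+\psi)-\sup_{[s,t]}z-\psi(s)\le\psi(t)-\psi(s).$$
For $a\le s$, it follows that
$$m_a^{z+\psi}(A\cap(s,t])\le m_s^{z+\psi}(A\cap(s,t])\le m_s^z(A)+\psi(t)-\psi(s)=\psi(t)-\psi(s).$$
Covering $A\cap(a,\infty)$ by such intervals, we get $m_a^{z+\psi}(A)\le\int_A\psi'(t)\,dt=0$. $\square$

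From now on, we use the notation of Section 2.2.

**Lemma 2.** *There exist $\xi$ and $\eta$ with the properties listed in Step* 1 *of Section* 2.2.

*Proof.* For $\chi\in C_c^\infty(-1,T+1)$ with integral zero, set
$$\xi_\chi=\int\chi(s)W(s)\,ds,\qquad\gamma_\chi(r)=-\frac12\int\chi(s)\sigma^2(r-s)\,ds.$$
The function $\gamma_\chi$ is smooth, and
$$\mathbb E(\xi_\chi V(r))=\gamma_\chi(0)-\gamma_\chi(r),\qquad\mathbb E(\xi_\chi N_t)=\gamma_\chi(0)-\kappa\gamma_\chi(t).$$

We first show that the functions $\gamma_\chi$ are dense in $C^1[0,T]$. Let $\ell$ be a real continuous linear functional which annihilates them. We view $\ell$ as a distribution supported in $[0,T]$. Take a nonzero real $\beta\in C_c^\infty(-1/2,1/2)$, set $\check\beta(s)=\beta(-s)$, and let $\chi$ be the fourth derivative of $\ell*\beta*\check\beta$. The moments of $\chi$ of order at most $3$ vanish, so
$$\gamma_\chi(r)=\int e^{i\omega r}\,\omega^4\,\hat\ell(\omega)|\hat\beta(\omega)|^2\,\nu(d\omega),$$
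and the integral converges in $C^1[0,T]$. Applying $\ell$ gives $\int\omega^4|\hat\ell\hat\beta|^2\,d\nu=0$. The entire function $\omega^2\hat\ell\hat\beta$ thus vanishes on the support of $\nu$, which has an accumulation point. Hence $\ell=0$, and the claim follows from the Hahn–Banach theorem.

In particular, some $\chi$ satisfies $\gamma_\chi(0)-\kappa\gamma_\chi(t_0)>0$. Normalizing $\xi_\chi$ gives $\xi$.

A dense subspace meets every closed hyperplane in a dense subset. We may therefore approximate $-2r$ (if $\kappa=0$) or $-2r(t_0-r)$ (if $\kappa=1$) in $C^1[0,T]$ by functions $\gamma_\chi$ such that $\gamma_\chi(0)=\kappa\gamma_\chi(t_0)$. Then $\eta=\xi_\chi$ is independent of $N_{t_0}$. The function $k=\gamma_\chi(0)-\gamma_\chi$ vanishes at $0$, and also at $t_0$ if $\kappa=1$. A close enough approximation therefore gives (4). $\square$

**Lemma 3.** *Let $\mathcal U$ be an equicontinuous family of functions on $[0,T]$ which vanish at $0$. If $\kappa=1$, suppose also that $u(t_0)=g(0)>0$ for all $u\in\mathcal U$. For every $\varepsilon>0$, there exists $\theta>0$ such that*
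$$\Delta_\delta^{t_0}(u-\varepsilon k)\le\Delta_\delta^t(v)\le\Delta_\delta^{t_0}(u+\varepsilon k)$$
*whenever $u\in\mathcal U$, $|v-u|\le\theta\iota$, $|t-t_0|\le\theta$ and $\delta\le\theta$.*

*Proof.* Suppose first that $\kappa=0$, and take $\theta\le\varepsilon$. By (4), $u-\varepsilon k\le v\le u+\varepsilon k$ on $[0,t_0]$. It remains to consider the grid points $r$ between $t$ and $t_0$. Let $r'$ be the last grid point not exceeding $t\wedge t_0$, so that $|r-r'|\le2\theta$. Near $t_0$, the function $\varepsilon k$ is bounded below by a positive constant. For small $\theta$, equicontinuity therefore gives
$$v(r)\ge u(r')-\varepsilon k(r')\quad\text{if }t_0<r\le t,$$
$$v(r')\le u(r)+\varepsilon k(r)\quad\text{if }t<r\le t_0.$$
Both inequalities follow.

Suppose now that $\kappa=1$, so that $k(t_0)=0$. Choose $\theta_1\in(0,t_0/2)$ such that $u\ge3g(0)/4$ and $\varepsilon|k|\le g(0)/4$ on $[t_0-\theta_1,t_0+\theta_1]$, for all $u\in\mathcal U$. If $\theta\le\theta_1$ is small enough, the three functions $v$ and $u\pm\varepsilon k$ are at least $g(0)/2$ on this interval, and smaller than $g(0)/2$ at $\delta$. All three minima are thus attained in $[0,t_0-\theta_1]$. There, $k\ge\theta_1\iota$ by (4), and it suffices to take $\theta\le\varepsilon\theta_1$. $\square$

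**Proposition 1.** *For every $\lambda\ge1$, the measures $Q_\delta$ defined in* (11) *have bounded masses and form a tight family.*

*Proof.* For $s\in[0,\rho]$, the process $W^s(r)=W(r-s)-\kappa W(-s)$ has the law of $W$. Let $V^s=W^s(0)-W^s$, and put
$$W^*=\max_{[-1-\rho,\,T+1]}|W|,\qquad\Lambda=\lambda(1+2W^*),\qquad z(s)=W(-s)+\Lambda s.$$
Then $\|W^s\|\le2W^*$ and $V^s(r)+\Lambda r=z(s)-z(s-r)$.

Let $n=\lfloor\rho/\delta\rfloor$, so that $\rho/2\le n\delta\le\rho$. For $s_0\in[0,\delta)$, write $s_j=s_0+j\delta$. If $0\le j<n$, then
$$\delta\Delta_\delta^\rho(V^{s_j}+\Lambda\iota)\le\Big(z(s_j)-\max_{-1\le i<j}z(s_i)\Big)^+.$$
The right-hand sides are the increments of a running maximum. Their sum is therefore at most $2W^*+\Lambda\rho$. Integrating over $s_0$ gives
$$\int_0^{n\delta}\Delta_\delta^\rho(V^s+\Lambda\iota)\,ds\le2W^*+\Lambda\rho.$$

We now replace $W$ by $W^s$ in (11) and average over $s\in[0,n\delta]$. The total mass of $Q_\delta$ is at most $\mathbb E\Gamma$, where
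$$\Gamma=2\rho^{-1}e^{2\lambda W^*}(2W^*+\Lambda\rho).$$
This variable does not depend on $\delta$, and it is integrable by Fernique's theorem.

Given $\varepsilon>0$, choose a compact set $\mathcal K^*\subset C[-1-\rho,T+1]$ such that $\mathbb E[\Gamma\mathbf 1_{\{W\notin\mathcal K^*\}}]\le\varepsilon$. The set $\mathcal K=\{w^s:w\in\mathcal K^*,\ 0\le s\le\rho\}$ is compact in $C[-1,T+1]$. Since $W^s\notin\mathcal K$ implies $W\notin\mathcal K^*$, the same averaging gives $Q_\delta(\mathcal K^c)\le\varepsilon$ for every $\delta$. $\square$

## References

[1] Aurzada, F., Guillotin-Plantard, N. and Pène, F. (2018). Persistence probabilities for stationary increment processes. *Stochastic Process. Appl.* **128** 1750–1771.

[2] Azaïs, J.-M. and Wschebor, M. (2009). *Level Sets and Extrema of Random Processes and Fields*. Wiley.

[3] Coutin, L. and Dorobantu, D. (2011). First passage time law for some Lévy processes with compound Poisson: Existence of a density. *Bernoulli* **17** 1127–1135.

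[4] Davydov, Yu. A., Lifshits, M. A. and Smorodina, N. V. (1998). *Local Properties of Distributions of Stochastic Functionals*. Amer. Math. Soc.

[5] Decreusefond, L. and Nualart, D. (2008). Hitting times for Gaussian processes. *Ann. Probab.* **36** 319–330.

[6] Downes, A. N. and Borovkov, K. (2007). First passage densities and boundary crossing probabilities for diffusion processes. arXiv:0708.3562.

[7] Durbin, J. (1985). The first-passage density of a continuous Gaussian process to a general boundary. *J. Appl. Probab.* **22** 99–122.

[8] Kaufman, R. and Wu, J.-M. (1988). Parabolic measure on domains of class Lip 1/2. *Compositio Math.* **65** 201–207.

[9] Kella, O. and Whitt, W. (1996). Stability and structural properties of stochastic storage networks. *J. Appl. Probab.* **33** 1169–1180.

[10] Khoshnevisan, D. and Lee, C. Y. (2025). On the passage times of self-similar Gaussian processes on curved boundaries. arXiv:2506.15949.

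[11] Lanjri Zadi, N. and Nualart, D. (2003). Smoothness of the law of the supremum of the fractional Brownian motion. *Electron. Commun. Probab.* **8** 102–111.

[12] Lee, J. (2016). First passage time densities through Hölder curves. arXiv:1607.04859.

[13] Lewis, J. L. and Silver, J. (1988). Parabolic measure and the Dirichlet problem for the heat equation in two dimensions. *Indiana Univ. Math. J.* **37** 801–839.

[14] Molchan, G. M. (1999). Maximum of a fractional Brownian motion: Probabilities of small values. *Comm. Math. Phys.* **205** 97–111.

[15] Mönch, C. (2026). Local structure at the maximum and sharp persistence asymptotics of rough fractional Brownian motion. arXiv:2607.21374.

[16] Rychlik, I. (1987). A note on Durbin's formula for the first-passage density. *Statist. Probab. Lett.* **5** 425–428.

[17] Serrin, J. and Varberg, D. E. (1969). A general chain rule for derivatives and the change of variables formula for the Lebesgue integral. *Amer. Math. Monthly* **76** 514–520.

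[18] Strassen, V. (1967). Almost sure behavior of sums of independent random variables and martingales. In *Proc. Fifth Berkeley Sympos. Math. Statist. Probab.* **II**, Part 1, 315–343.

[19] Tsirel'son, V. S. (1975). The density of the distribution of the maximum of a Gaussian process. *Theory Probab. Appl.* **20** 847–856.

[20] Vervaat, W. (1985). Sample path properties of self-similar processes with stationary increments. *Ann. Probab.* **13** 1–27.

[21] Sharp persistence asymptotics for fractional Brownian motion (2026). Preprint, arXiv:2612.33510.
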